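\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\radem}{\varepsilon}

\numberwithin{equation}{section}
\makeatletter
  \let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Weighted, vector-valued BMO without singular integrals]
{Wavelets and weighted, vector-valued BMO without singular integrals}
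\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two theorems of Hyt\"onen, Salinas and Viviani
which compare the weighted BMO norm of a function with values in a UMD space
to a Carleson norm of its wavelet coefficients. No theory of singular
integrals is used: one unweighted square function estimate is derived from
martingale inequalities, and the weight is brought in by a stopping time.
The argument also removes an upper bound on the exponent of the Carleson norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space, $w$ a weight on $\R$, and
$\varrho:(0,\infty)\to(0,\infty)$ a non-decreasing function. The letter $I$
always denotes a finite interval, and we write $w(I):=\int_I w$ and
$\ave{f}_I:=\abs{I}^{-1}\int_I f$. A locally integrable $f:\R\to X$ belongs
to $\BMO_\varrho(w;X)$ if
\[
  \Norm{f}{\BMO_\varrho(w;X)}
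  :=\sup_I\frac{1}{\varrho(\abs{I})w(I)}\int_I\Norm{f(x)-\ave{f}_I}{X}\ud x
  <\infty .
\]

For $J$ in the family $\D$ of dyadic intervals and a function $\psi$ on $\R$,
put
\[
  \psi_J(x):=\abs{J}^{-1/2}\psi\Big(\frac{x-\inf J}{\abs{J}}\Big),\qquad
  \pair{\psi_J}{f}:=\int\psi_J f,\qquad \chi_J:=\abs{J}^{-1/2}1_J .
\]
If the $\psi_J$ are an orthonormal basis of $L^2(\R)$, then $\psi$ is an
orthonormal wavelet. To describe $\BMO_\varrho(w;X)$ by wavelet coefficients,
Hyt\"onen, Salinas and Viviani \cite{HySV} attached to a sequence
$a=\{a_J\}_{J\in\D}$ in $X$ the Carleson norms
\[
  \Norm{a}{C^p_\varrho(w;X)}
  :=\sup_I\frac{1}{\varrho(\abs{I})}\Big(\frac{1}{w(I)}\int_I\Exp
   \BNorm{\sum_{J\subseteq I}\radem_Ja_J\ave{w}_J^{-1/p'}\chi_J(x)}{X}^p
   \ud x\Big)^{1/p}.
\]
Here $1<p<\infty$, the index $J$ is always dyadic, and the $\radem_J$ are
independent symmetric signs on a probability space $\Omega$. The series is
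understood in $L^p(I\times\Omega;X)$.

Our standing assumptions are those of \cite{HySV}. The space $X$ has the UMD
property, that is, $X$-valued martingale differences are unconditional in
$L^s$ for $1<s<\infty$. The weight is in $A_q$ for some $q\in(1,2)$, meaning
that $\sup_I\ave{w}_I\ave{w^{-1/(q-1)}}_I^{q-1}<\infty$. Finally,
$\varrho(2t)\leq C\varrho(t)$, and the non-decreasing function
\[
  \eta(t):=\int_1^\infty\varrho(tu)u^{q-3}\ud u
\]
is finite. We write $\psi\in\Psi^u_v$ when
$\abs{\psi(x)}\lesssim(1+\abs{x})^{-u}$ and
$\abs{\psi'(x)}\lesssim(1+\abs{x})^{-v}$. Implicit constants may depend on
$X$, $w$, $\varrho$, $\psi$ and the exponents. We prove the following:

\begin{theorem}\label{thm:A}
Suppose that the orthonormal wavelet $\psi$ lies in
$\Psi^{2+\gamma}_{1+\gamma}$ for some $\gamma>0$. Then, for every
$p\in(1,\infty)$ and $f\in\BMO_\varrho(w;X)$,
\[
  \Norm{\{\pair{\psi_J}{f}\}_{J\in\D}}{C^p_\eta(w;X)}
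  \lesssim\Norm{f}{\BMO_\varrho(w;X)} .
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that the orthonormal wavelet $\psi$ lies in $\Psi^{2+\gamma}_2$ for
some $\gamma>0$, and let $p\in(1,\infty)$. There is an $s>1$ such that, for
every $a\in C^p_\varrho(w;X)$, the series
\[
  f:=\sum_{J\in\D}a_J(\psi_J-c_J),\qquad c_J:=\ave{\psi_J}_{[0,1)},
\]
converges unconditionally in $L^s(I;X)$ for all finite intervals $I$, and
\[
  \Norm{f}{\BMO_\eta(w;X)}\lesssim\Norm{a}{C^p_\varrho(w;X)} .
\]
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{HySV}. There the first
is proved for $p\leq q'$, and in the second the constants $c_J$ may depend
on~$I$. The scalar case with $p=2$ is essentially due to Harboure, Salinas
and Viviani \cite{HaSV}, and the case $w\equiv\varrho\equiv1$, for a smaller
class of wavelets, to Hyt\"onen \cite{H06}.

The only earlier proof known to us in the full generality is that of
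\cite{HySV}. It first characterizes $L^p(w;X)$ by wavelets, which requires
Calder\'on--Zygmund estimates for wavelet kernels, Figiel's $T1$ theorem
\cite{Figiel90}, the weighted theory of vector-valued singular integrals
\cite{RRT}, and two kinds of auxiliary wavelets. It also uses a vector-valued
version of the weighted John--Nirenberg theorem of \cite{Morvidone,MW}. The
shorter proof of the $T1$ theorem in \cite{H11} simplifies one of these steps.
Here none of them is needed. Only Lebesgue measure appears in our wavelet
estimate (Theorem~\ref{thm:Ls}), and the assumed decay of order $2+\gamma$
lets us prove it by a crude triangle inequality over several dyadic grids.
A stopping time (Lemma~\ref{lem:stop}) then turns an unweighted $L^1$ bound
into the weighted Carleson condition for every~$p$. Orthonormality is used
only to see that $\int\psi=0$.

Several ingredients are borrowed. The inequalities of Theorem~\ref{thm:Ls}
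are known for wavelets (see \cite{Figiel88,HySV,KW}), and the idea of reaching
them through Haar expansions is Figiel's. The splitting of $\psi$ into
compactly supported pieces is a form of Uchiyama's lemma \cite{Uchiyama}.
The sorting of dilated intervals into grids goes back to Wilson
\cite{Wilson89}; both devices belong to his treatment of scalar square
functions \cite{Wilson07}. Lemma~\ref{lem:stop} is a weighted, randomized
variant of the John--Str\"omberg principle \cite{Stromberg}, whose version for
sequences is due to Frazier and Jawerth \cite[Section~5]{FJ}; see
\cite{BYYZ,HT} for other weighted results on independence of the exponent.
From \cite{HySV} we keep the separation of near and far terms, the method of
estimating the latter, and the use of the maximal function in
Lemma~\ref{lem:near}.

Section~\ref{sec:prelim} lists the textbook facts on which we rely, and
Section~\ref{sec:Ls} gives the unweighted estimate. Each of the two remaining
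sections proves one of the theorems.

\section{Preliminaries}\label{sec:prelim}

The interval $\lambda I$ has the same centre $x_I$ as $I$ and length
$\lambda\abs{I}$. We write $\Norm{\cdot}{s}$ for the $L^s$ norm over $\R$ or
$\R\times\Omega$, and $\Norm{g}{s,I}:=\abs{I}^{-1/s}\Norm{1_Ig}{s}$, for
scalar and vector-valued functions alike.

\subsection{Random series and martingales}
The following facts about random sums and UMD spaces can be found in
\cite[Chapters~3 and~4]{HNVW}. By the \emph{contraction principle},
multiplying the terms of a finite sum $\sum\radem_J\xi_J$ by numbers in
$[-1,1]$ does not increase its norm in $L^s(\Omega;X)$; complex numbers of
modulus at most one cost a factor~$2$. By \emph{Kahane's inequality}, these
norms are equivalent for all $s\in[1,\infty)$.

For a finitely supported sequence $a$, define the square function
\[
  Sa(x):=\BNorm{\sum_J\radem_Ja_J\chi_J(x)}{L^2(\Omega;X)}
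\]
and its local versions
\[
  S_Ia:=S\{a_J\}_{J\subseteq I},\qquad
  T_Ia:=S\{\ave{w}_J^{-1/p'}a_J\}_{J\subseteq I},
\]
where omitted entries are zero. Kahane's inequality gives
\[
  \Norm{Sa}{s}\eqsim\BNorm{\sum_J\radem_Ja_J\chi_J}{s},\qquad
  \Norm{a}{C^p_\varrho(w;X)}
  \eqsim\sup_I\frac{\Norm{T_Ia}{p}}{\varrho(\abs{I})w(I)^{1/p}} .
\]

A \emph{grid} is a family $\G=\bigcup_{j\in\Z}\G_j$, where $\G_j$ is a
partition of $\R$ into intervals of equal length and $\G_{j+1}$ consists of
their halves. Let $h_K$ be the $L^2$-normalized Haar function of $K\in\G$,
and let $1<s<\infty$. We use two inequalities for finite sums, with constants
independent of the grid. The first is the defining property of UMD, applied
to Haar expansions:
\begin{equation}\label{eq:UMD}
  \BNorm{\sum_{K\in\G}\lambda_K\pair{h_K}{f}h_K}{s}\lesssim\Norm{f}{s},
  \qquad\lambda_K\in\{-1,0,1\}.
\end{equation}
The second, a short consequence of the definition, is Bourgain's version of
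Stein's inequality (\cite[Lemma~8]{Bourgain}, \cite[Theorem~4.2.23]{HNVW}):
\begin{equation}\label{eq:Stein}
  \BNorm{\sum_{L\in\G}\radem_L\ave{g_L}_L1_L}{s}
  \lesssim\BNorm{\sum_{L\in\G}\radem_Lg_L1_L}{s}.
\end{equation}

The dual $X^*$ is again UMD. Moreover $X$ is reflexive, and so are the
$X$-valued $L^s$ spaces. All questions of convergence will be settled by the
following case of the Bessaga--Pe{\l}czy\'nski theorem
\cite[Section~2.4]{AK}:
\begin{equation}\label{eq:BP}
  \parbox{0.8\textwidth}{\itshape A series in a reflexive space converges
  unconditionally if its finite subsums are uniformly bounded.}
\end{equation}

\subsection{Weights and mean oscillation}
H\"older's inequality and the $A_q$ condition give
\begin{equation}\label{eq:Aq}
  w(I)\lesssim(\abs{I}/\abs{E})^q\,w(E),\qquad E\subseteq I,\ \abs{E}>0.
\end{equation}
In particular $\ave{w}_{2^kI}\lesssim2^{k(q-1)}\ave{w}_I$ for $k\geq0$.
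Splitting the integral which defines $\eta$ at the points $2^k$, we also have
\begin{equation}\label{eq:eta}
  \sum_{k\geq0}2^{k(q-2)}\varrho(2^kt)\lesssim\eta(t).
\end{equation}
Fix an $r>1$ for which the reverse H\"older inequality
$\Norm{w}{r,I}\lesssim\ave{w}_I$ holds \cite{CF}. The Hardy--Littlewood
maximal operator $M$ is bounded on $L^r(\R)$, so
\begin{equation}\label{eq:Mw}
  \Norm{M(1_Iw)}{r,I}\lesssim\ave{w}_I .
\end{equation}

For scalar $g\in L^1(I)$, the Fefferman--Stein inequality
\cite[Chapter~5, Section~7]{BS} states that
\[
  \Norm{g-\ave{g}_I}{r,I}\lesssim\Norm{g^\#}{r,I},\qquad
  g^\#(x):=\sup_{x\in K\subseteq I}\Norm{g-\ave{g}_K}{1,K},
\]
where $K$ runs over intervals. Let $\Norm{f}{\BMO_\varrho(w;X)}\leq1$ and take
$g(x):=\Norm{f(x)-\ave{f}_I}{X}$. On any $K$, the mean oscillation of $g$ is
at most twice that of $f$, whence $g^\#\leq2\varrho(\abs{I})M(1_Iw)$. Since
$\ave{g}_I\leq\varrho(\abs{I})\ave{w}_I$, we get from \eqref{eq:Mw} that
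\begin{equation}\label{eq:JN}
  \Norm{f-\ave{f}_I}{r,I}\lesssim\varrho(\abs{I})\ave{w}_I .
\end{equation}

\section{Wavelets in unweighted Bochner spaces}\label{sec:Ls}

In this section $1<s<\infty$, and $\F\subset\D$ is a finite family on which
no constant depends. We begin with compactly supported functions. For $N=3$,
the next lemma is known as the three lattice theorem \cite{LN}.

\begin{lemma}\label{lem:grids}
If $N$ is an odd positive integer, then $\{NJ:J\in\D\}$ is a disjoint union
of $N$ grids.
\end{lemma}

\begin{proof}
The intervals in question are $2^j[m,m+N)$ with $j,m\in\Z$. As $2$ is
invertible modulo $N$, we may label such an interval by $2^jm\in\Z/N\Z$.
When $j$ and the label are fixed, $m$ runs through one residue class, so the
intervals partition $\R$. The halves of an interval have the parameters
$(j-1,2m)$ and $(j-1,2m+N)$, so they inherit its label.
\end{proof}

\begin{lemma}\label{lem:bump}
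Let $N$ be odd and $I_0:=[0,1)$. Suppose that $\phi$ is supported in $NI_0$,
with $\int\phi=0$, $\abs{\phi}\leq A$ and $\abs{\phi'}\leq1$. Then, uniformly
in $N$, $A$ and $\phi$,
\[
  \Norm{S\{\pair{\phi_J}{f}\}_{J\in\F}}{s}
  \lesssim N^2\sum_{k\geq0}\min(A,2^{-k}N)\,\Norm{f}{s}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grids}, at the cost of one factor $N$ we may assume that
the intervals $NJ$, $J\in\F$, belong to a single grid $\G$. Let
\[
  D_J^kf:=\sum_{K\in\G,\ K\subseteq NJ,\ \abs{K}=2^{-k}\abs{NJ}}
  \pair{h_K}{f}h_K .
\]
The function $b_J:=\abs{J}^{1/2}\phi_J$ is Lipschitz, is supported in $NJ$
and has mean zero, so $b_J=\sum_{k\geq0}D^k_Jb_J$ uniformly. On each $K$
above, $\abs{D^k_Jb_J}$ is at most the oscillation of $b_J$ on $K$, hence at
most $\delta_k:=\min(2A,2^{-k}N)$. Since $D_J^k$ is a self-adjoint projection,
\[
  \pair{\phi_J}{f}\chi_J=N\ave{b_Jf}_{NJ}1_J
  =N\sum_{k\geq0}\ave{D^k_Jb_J\cdot D^k_Jf}_{NJ}1_J .
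\]
Fix $k$. We enlarge $1_J$ to $1_{NJ}$ by the contraction principle, apply
\eqref{eq:Stein}, and use the contraction principle again:
\[
\begin{split}
  \BNorm{\sum_{J\in\F}\radem_J\ave{D^k_Jb_J\cdot D^k_Jf}_{NJ}1_J}{s}
  &\lesssim\BNorm{\sum_{J\in\F}\radem_JD^k_Jb_J\cdot D^k_Jf}{s}\\
  &\lesssim\delta_k\BNorm{\sum_{J\in\F}\radem_JD^k_Jf}{s}
  \lesssim\delta_k\Norm{f}{s}.
\end{split}
\]
The last step is \eqref{eq:UMD} for each choice of signs: a given $h_K$ occurs
for at most one $J$, because $NJ$ has to be the $k$th ancestor of $K$.
Summing over $k$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:Ls}
Let $\psi\in\Psi^{2+\gamma}_0$, $\gamma>0$, have integral zero. Then, for
$f\in L^s(\R;X)$ and $a=\{a_J\}_{J\in\F}$ in $X$,
\[
  \Norm{S\{\pair{\psi_J}{f}\}_{J\in\F}}{s}\lesssim\Norm{f}{s},\qquad
  \BNorm{\sum_{J\in\F}a_J\psi_J}{s}\lesssim\Norm{Sa}{s}.
\]
\end{theorem}

\begin{proof}
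The primitive $P(x):=\int_{-\infty}^x\psi=-\int_x^\infty\psi$ satisfies
$\abs{P(x)}\lesssim(1+\abs{x})^{-1-\gamma}$. Take a smooth $\theta$, supported
in $[-\frac13,\frac13]$ and equal to $1$ near the origin. Put $\theta_0:=0$ and
\[
  \theta_n(x):=\theta(3^{-n}x),\qquad
  \phi^n:=\big((\theta_n-\theta_{n-1})P\big)',\qquad n\geq1 .
\]
With $N=3^n$, the function $\phi^n$ has integral zero and is supported in
$NI_0$, and $1+\abs{x}\eqsim N$ on its support. The product rule gives
$\abs{\phi^n}\lesssim N^{-2-\gamma}$ and $\abs{(\phi^n)'}\lesssim1$. We have
$\psi=\sum_n\phi^n$ pointwise, and also in $L^{s'}(\R)$ because the norms are
summable. The first inequality now follows from Lemma~\ref{lem:bump}, since
\[
  \sum_{N=3,9,27,\ldots}N^2\sum_{k\geq0}\min(N^{-2-\gamma},2^{-k}N)
  \lesssim\sum_{N=3,9,27,\ldots}N^{-\gamma}\log N<\infty .
\]

For the second, let $g\in L^{s'}(\R;X^*)$ and
$a^*:=\{\pair{\psi_J}{g}\}_{J\in\F}$. Then
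\[
  \int\Big\langle\sum_Ja_J\psi_J,g\Big\rangle=\sum_J\pair{a_J}{a_J^*}
  =\int\Exp\Big\langle\sum_J\radem_Ja_J\chi_J,
     \sum_J\radem_Ja^*_J\chi_J\Big\rangle .
\]
In modulus this is at most
$\Norm{Sa}{s}\Norm{Sa^*}{s'}\lesssim\Norm{Sa}{s}\Norm{g}{s'}$, by the first
inequality in~$X^*$. Take the supremum over $\Norm{g}{s'}\leq1$.
\end{proof}

The theorem applies to the wavelets of Theorems~\ref{thm:A} and~\ref{thm:B},
since an integrable orthonormal wavelet has integral zero. Indeed,
$\abs{J}^{-1/2}\pair{\psi_J}{1_{[-1,2]}}\to\int\psi$ uniformly for
$J\subseteq[0,1)$ as $\abs{J}\to0$, and a non-zero limit would contradict
Bessel's inequality.

\section{BMO implies Carleson}

To prove Theorem~\ref{thm:A}, let $\Norm{f}{\BMO_\varrho(w;X)}\leq1$. It is
enough to bound the Carleson norm of $a:=\{\pair{\psi_J}{f}\}_{J\in\F}$
uniformly over finite $\F\subset\D$; by \eqref{eq:BP}, the full random series
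then converges in $L^p(I\times\Omega;X)$ and obeys the same bound. We first
show that
\begin{equation}\label{eq:L1}
  \ave{S_Ia}_I\lesssim\eta(\abs{I})\ave{w}_I,\qquad I\in\D .
\end{equation}

Put $g:=f-\ave{f}_{2I}$. Since $\int\psi=0$, we have $a=a'+a''$, where $a'$
and $a''$ consist of the coefficients of $1_{2I}g$ and $1_{\R\setminus2I}g$
with $J\in\F$. Theorem~\ref{thm:Ls} and \eqref{eq:JN} give
\[
  \ave{S_Ia'}_I\leq\Norm{S_Ia'}{r,I}\lesssim\Norm{g}{r,2I}
  \lesssim\varrho(2\abs{I})\ave{w}_{2I}\lesssim\eta(\abs{I})\ave{w}_I .
\]
For $J\subseteq I$ and $y\notin2I$, we have
$\abs{J}^{-1/2}\abs{\psi_J(y)}\lesssim\abs{J}\abs{y-x_I}^{-2}$. The lengths of
those $J\subseteq I$ which contain a given $x$ add up to at most $2\abs{I}$.
By the triangle inequality,
\[
\begin{split}
  S_Ia''(x)
  &\lesssim\abs{I}\int_{\R\setminus2I}\frac{\Norm{g(y)}{X}}{\abs{y-x_I}^2}\ud y
  \lesssim\sum_{\ell\geq2}2^{-\ell}\Norm{g}{1,2^\ell I}
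  \lesssim\sum_{\ell\geq2}2^{-\ell}\sum_{k=1}^\ell
     \varrho(2^k\abs{I})\ave{w}_{2^kI}\\
  &\lesssim\sum_{k\geq1}2^{k(q-2)}\varrho(2^k\abs{I})\ave{w}_I
  \lesssim\eta(\abs{I})\ave{w}_I .
\end{split}
\]
In the third step we used that $\ave{f}_{2^kI}$ and $\ave{f}_{2^{k-1}I}$ differ
by at most $2\varrho(2^k\abs{I})\ave{w}_{2^kI}$; the last two steps are
\eqref{eq:Aq} and \eqref{eq:eta}. This proves \eqref{eq:L1}. With $I=J$, the
same computation shows that the integral $\pair{\psi_J}{f}$ converges
absolutely.

Theorem~\ref{thm:A} is now a consequence of the following lemma.

\begin{lemma}\label{lem:stop}
Let $a$ be finitely supported, with
$\ave{S_Ia}_I\leq\eta(\abs{I})\ave{w}_I$ for all $I\in\D$. Then
$\Norm{a}{C^p_\eta(w;X)}\lesssim1$ for every $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Let $B$ be the least constant such that
\begin{equation}\label{eq:B}
  \Norm{T_Ia}{p}\leq B\,\eta(\abs{I})w(I)^{1/p}
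\end{equation}
for all $I\in\D$. It is finite, because the left side is bounded and vanishes
unless $I$ contains one of finitely many intervals. Summing $p$th powers over
the maximal dyadic subintervals extends \eqref{eq:B} to arbitrary intervals.
So we have to show that $B\lesssim1$.

Fix $I\in\D$ and let
\[
  E:=\{x\in I:S_Ia(x)\leq2\eta(\abs{I})\ave{w}_I\}.
\]
Chebyshev's inequality gives $\abs{E}\geq\abs{I}/2$. By \eqref{eq:Aq},
$w(E)\geq2\delta w(I)$ with a $\delta>0$ depending only on $w$ and $q$.
Let $\mathscr{Q}$ consist of the maximal dyadic $Q\subseteq I$ such that
\[
  w(Q\cap E)<\delta\ave{w}_I\abs{Q}.
\]
These intervals are disjoint, and therefore
\begin{equation}\label{eq:pack}
  \sum_{Q\in\mathscr{Q}}w(Q)\leq w(I\setminus E)+\delta\ave{w}_I\abs{I}
  \leq(1-\delta)w(I).
\end{equation}

Call a dyadic $J\subseteq I$ good if it lies in no $Q\in\mathscr{Q}$. Then
$w(J\cap E)\geq\delta\ave{w}_I\abs{J}$, so $J$ meets $E$ and
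$\ave{w}_J\geq\delta\ave{w}_I$. Given $x\in I$, the good $J\ni x$ with
$a_J\neq0$ are nested and finite in number, so they all contain a common point
$x'\in E$. For these intervals $\chi_J(x)=\chi_J(x')$. By the contraction
principle, their contribution to $T_Ia(x)$ is at most
$(\delta\ave{w}_I)^{-1/p'}S_Ia(x')$. Thus
\[
  T_Ia\leq2\delta^{-1/p'}\eta(\abs{I})\ave{w}_I^{1/p}\,1_I
   +\sum_{Q\in\mathscr{Q}}T_Qa .
\]
The functions $T_Qa$ have disjoint supports and
$\eta(\abs{Q})\leq\eta(\abs{I})$, so \eqref{eq:B} and \eqref{eq:pack} yield
\[
  \Norm{T_Ia}{p}
  \leq\big(2\delta^{-1/p'}+(1-\delta)^{1/p}B\big)\,\eta(\abs{I})w(I)^{1/p}.
\]
Hence $B\leq2\delta^{-1/p'}+(1-\delta)^{1/p}B$, and $B\lesssim1$ follows.
\end{proof}

\section{Carleson implies BMO}

Let $\psi$ and $p$ be as in Theorem~\ref{thm:B}, and define $s\in(1,p)$ by
$1/s=1/p+1/(rp')$. We claim that, for every finitely supported $a$ with
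$\Norm{a}{C^p_\varrho(w;X)}\leq1$ and every interval $I$,
\begin{equation}\label{eq:claim}
  \BNorm{\sum_Ja_J(\psi_J-\ave{\psi_J}_I)}{s,I}
  \lesssim\eta(\abs{I})\ave{w}_I .
\end{equation}

Let us first deduce the theorem. If $a$ is any sequence of norm at most one,
then so are its finite truncations, by the contraction principle. Hence, by
\eqref{eq:BP}, the series in \eqref{eq:claim} converges unconditionally in
$L^s(I;X)$, and its sum satisfies \eqref{eq:claim}. For $I\supseteq[0,1)$,
apply to it the bounded operator $g\mapsto g-\ave{g}_{[0,1)}$. This shows that
$\sum_Ja_J(\psi_J-c_J)$ converges unconditionally in $L^s(I;X)$ for such $I$,
and thus for all $I$. Its terms do not depend on $I$, so it defines one
function $f$ on $\R$. On each $I$, the function $f-\ave{f}_I$ is the sum of
the series in \eqref{eq:claim}, and so
\[
  \int_I\Norm{f(x)-\ave{f}_I}{X}\ud x\leq\abs{I}\,\Norm{f-\ave{f}_I}{s,I}
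  \lesssim\eta(\abs{I})w(I),
\]
as required.

To prove the claim, write $\sum_Ja_J\psi_J=f_1+f_2$, where $f_1$ collects the
terms with $J\subseteq3I$.

\begin{lemma}\label{lem:near}
We have $\Norm{f_1}{s,I}\lesssim\eta(\abs{I})\ave{w}_I$.
\end{lemma}

\begin{proof}
If $x\in J\subseteq3I$, then $\ave{w}_J\leq M(1_{3I}w)(x)$. The contraction
principle gives $S_{3I}a\leq M(1_{3I}w)^{1/p'}\,T_{3I}a$. By
Theorem~\ref{thm:Ls}, H\"older's inequality and \eqref{eq:Mw},
\[
\begin{split}
  \Norm{f_1}{s,I}\lesssim\Norm{S_{3I}a}{s,3I}
  &\leq\Norm{M(1_{3I}w)}{r,3I}^{1/p'}\Norm{T_{3I}a}{p,3I}\\
  &\lesssim\ave{w}_{3I}^{1/p'}\cdot\varrho(3\abs{I})\ave{w}_{3I}^{1/p}
  \lesssim\eta(\abs{I})\ave{w}_I .\qedhere
\end{split}
\]
\end{proof}

\begin{lemma}\label{lem:far}
For $x,x'\in I$, we have
$\Norm{f_2(x)-f_2(x')}{X}\lesssim\eta(\abs{I})\ave{w}_I$.
\end{lemma}

\begin{proof}
Keeping a single term in the Carleson condition on $J$ gives
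$\Norm{a_J}{X}\leq\varrho(\abs{J})w(J)\abs{J}^{-1/2}$. Using the decay of
$\psi$ if $\abs{J}\leq\abs{I}$, and that of $\psi'$ otherwise, we obtain
\begin{equation}\label{eq:term}
  \Norm{a_J}{X}\abs{\psi_J(x)-\psi_J(x')}
  \lesssim\varrho(\abs{J})\min(\abs{I},\abs{J})
   \frac{w(J)}{(\abs{J}+\dist(I,J))^2}.
\end{equation}
Fix $k\in\Z$, put $R:=\max(1,2^k)\abs{I}$, and consider the $J\not\subseteq3I$
with $2^{k-1}\abs{I}<\abs{J}\leq2^k\abs{I}$. They are disjoint and satisfy
$\abs{J}+\dist(I,J)\geq\abs{I}$, so that
$\abs{J}+\dist(I,J)\gtrsim R+\abs{y-x_I}$ for $y\in J$. Up to a constant, the
fractions in \eqref{eq:term} therefore add up to at most
\[
  \int_\R\frac{w(y)\ud y}{(R+\abs{y-x_I})^2}
  \lesssim\sum_{\ell\geq0}\frac{(2^\ell R/\abs{I})^qw(I)}{(2^\ell R)^2}
  \lesssim\Big(\frac{R}{\abs{I}}\Big)^{q-2}\frac{\ave{w}_I}{\abs{I}},
\]
by \eqref{eq:Aq} and $q<2$. Summing over $k$ and using \eqref{eq:eta},
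\[
  \Norm{f_2(x)-f_2(x')}{X}
  \lesssim\Big(\sum_{k<0}2^k\varrho(\abs{I})
    +\sum_{k\geq0}2^{k(q-2)}\varrho(2^k\abs{I})\Big)\ave{w}_I
  \lesssim\eta(\abs{I})\ave{w}_I .\qedhere
\]
\end{proof}

The left side of \eqref{eq:claim} is at most
$2\Norm{f_1}{s,I}+\sup_{x,x'\in I}\Norm{f_2(x)-f_2(x')}{X}$. The two lemmas
thus establish \eqref{eq:claim}, and with it Theorem~\ref{thm:B}.

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J. Kalton,
\emph{Topics in Banach space theory}, Springer, 2006.

\bibitem{BS} C.~Bennett and R.~Sharpley,
\emph{Interpolation of operators}, Academic Press, 1988.

\bibitem{Bourgain} J.~Bourgain,
Vector-valued singular integrals and the $H^1$-BMO duality, in
\emph{Probability theory and harmonic analysis}, Dekker, 1986, 1--19.

\bibitem{BYYZ} F.~Bu, D.~Yang, W.~Yuan and M.~Zhang,
Matrix-weighted Besov--Triebel--Lizorkin spaces of optimal scale:
real-variable characterizations, invariance on integrable index, and
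Sobolev-type embedding, arXiv:2505.02136.

\bibitem{CF} R.~R. Coifman and C.~Fefferman,
Weighted norm inequalities for maximal functions and singular integrals,
\emph{Studia Math.} 51 (1974), 241--250.

\bibitem{Figiel88} T.~Figiel,
On equivalence of some bases to the Haar system in spaces of vector-valued
functions, \emph{Bull. Polish Acad. Sci. Math.} 36 (1988), 119--131.

\bibitem{Figiel90} T.~Figiel,
Singular integral operators: a martingale approach, in
\emph{Geometry of Banach spaces (Strobl, 1989)}, Cambridge Univ. Press, 1990,
95--110.

\bibitem{FJ} M.~Frazier and B.~Jawerth,
A discrete transform and decompositions of distribution spaces,
\emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{HaSV} E.~Harboure, O.~Salinas and B.~Viviani,
Wavelet expansions for $\BMO_\rho(w)$-functions,
\emph{Math. Nachr.} 281 (2008), 1747--1763.

\bibitem{HT} J.~Hart and R.~H. Torres,
John--Nirenberg inequalities and weight invariant BMO spaces,
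arXiv:1707.01141.

\bibitem{H06} T.~Hyt\"onen,
Vector-valued wavelets and the Hardy space $H^1(\R^n,X)$,
\emph{Studia Math.} 172 (2006), 125--147.

\bibitem{H11} T.~Hyt\"onen,
Foundations of vector-valued singular integrals revisited---with random dyadic
cubes, arXiv:1110.5826.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis,
\emph{Analysis in Banach spaces, Vol.~I}, Springer, 2016.

\bibitem{HySV} T.~Hyt\"onen, O.~Salinas and B.~Viviani,
Wavelet expansions for weighted, vector-valued BMO functions,
\emph{J. Anal. Math.} 111 (2010), 321--337; arXiv:0901.1577.

\bibitem{KW} C.~Kaiser and L.~Weis,
Wavelet transform for functions with values in UMD spaces,
\emph{Studia Math.} 186 (2008), 101--126.

\bibitem{LN} A.~K. Lerner and F.~Nazarov,
Intuitive dyadic calculus: the basics,
\emph{Expo. Math.} 37 (2019), 225--265.

\bibitem{Morvidone} M.~Morvidone,
Weighted $\BMO_\phi$ spaces and the Hilbert transform,
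\emph{Rev. Un. Mat. Argentina} 44 (2003), 1--16.

\bibitem{MW} B.~Muckenhoupt and R.~L. Wheeden,
Weighted bounded mean oscillation and the Hilbert transform,
\emph{Studia Math.} 54 (1976), 221--237.

\bibitem{RRT} J.~L. Rubio de Francia, F.~J. Ruiz and J.~L. Torrea,
Calder\'on--Zygmund theory for operator-valued kernels,
\emph{Adv. Math.} 62 (1986), 7--48.

\bibitem{Stromberg} J.-O. Str\"omberg,
Bounded mean oscillation with Orlicz norms and duality of Hardy spaces,
\emph{Indiana Univ. Math. J.} 28 (1979), 511--544.

\bibitem{Uchiyama} A.~Uchiyama,
A constructive proof of the Fefferman--Stein decomposition of $\BMO(\R^n)$,
\emph{Acta Math.} 148 (1982), 215--241.

\bibitem{Wilson89} J.~M. Wilson,
Weighted norm inequalities for the continuous square function,
\emph{Trans. Amer. Math. Soc.} 314 (1989), 661--692.

\bibitem{Wilson07} M.~Wilson,
The intrinsic square function,
\emph{Rev. Mat. Iberoam.} 23 (2007), 771--791.

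\end{thebibliography}

\end{document}
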